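\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,framed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thma}{THEOREM}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathscr{A}^c_\eps}
\newcommand{\Bh}{B^{1/2}_{2,\infty}}
\newcommand{\Bz}{B^{1}_{1,\infty}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\subjclass[2020]{Primary 35P20; Secondary 34B24, 34L20, 35J25}
\keywords{layered media, non-concentration, minimal amplitude hypothesis, Besov spaces, bounded variation, sum rules}

\begin{document}
\title[NON-CONCENTRATION IN ROUGH LAYERED MEDIA]{NON-CONCENTRATION OF EIGENFUNCTIONS IN ROUGH LAYERED MEDIA: SHARP REGULARITY THRESHOLDS}
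\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-guided Dirichlet eigenfunctions of $A=-c(y)\Delta$ in a cylinder $\Omega'\times(0,H)$. Benabdallah, Ben-Artzi and Dermenjian showed that they do not concentrate when $c$ has bounded variation. They did so by verifying a ``minimal amplitude hypothesis'', and asked what regularity is necessary and sufficient for it.

We prove that half a derivative in $L^2$, namely $c\in\Bh$, suffices for an averaged form of the hypothesis. It then gives non-concentration outside a set of eigenfunctions of arbitrarily small density. Conversely, every coefficient satisfying the minimal amplitude hypothesis lies in $\Bh$, and the exponent is sharp. If stability under $C^1$ changes of the depth variable is required, we obtain exact criteria: bounded variation for the hypothesis itself, and $\Bh$ for its averaged form. Without stability, no class invariant under smooth changes of variable characterizes the hypothesis.
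\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION}}

Let $\Omega'$ be a smooth bounded domain of $\RR^d$, and write $x=(x',y)$ for the points of $\Omega=\Omega'\times(0,H)$. We consider
\begin{equation}
A=-c(y)\Delta\quad\text{in }L^2(\Omega;c^{-1}dx),\qquad D(A)=H^2(\Omega)\cap H^1_0(\Omega),
\end{equation}
where $c$ is measurable and $0<c_m\le c\le c_M$. This operator describes waves in a \textit{layered medium}. It has a basis of eigenfunctions $v=\phi_k(x')u(y)$ with $-\Delta_{x'}\phi_k=\mu_k^2\phi_k$. Some of them, the \textit{guided} waves, are trapped in the wells of $c$. Our subject is the \textit{non-guided} waves, whose eigenvalues satisfy $\lambda\ge(c_M+\eps)\mu_k^2$.

The main theorem of Benabdallah, Ben-Artzi and Dermenjian \cite{BBD} says that
\begin{equation}\label{NC}
\|v\|_{L^2(\omega)}\ge\mathfrak f_\omega\|v\|_{L^2(\Omega)},\qquad \mathfrak f_\omega>0,
\end{equation}
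for all non-guided $v$ and all $c$ of total variation at most $V$. Here $\omega=\omega'\times(a,b)$, and the masses of the $\phi_k$ in $\omega'$ are assumed to be bounded below. The proof rests on a uniform lower bound for the amplitude of $u$, the \textbf{minimal amplitude hypothesis}. Coefficients of unbounded variation are left open in \cite{BBD}, together with the following question, which is raised again in \cite{BD}.
\begin{framed}
\textbf{Which regularity of $c$ is necessary, and which is sufficient, for the minimal amplitude hypothesis?}
\end{framed}

The closest earlier results concern the equation $u''+z^2\rho u=0$.
\begin{itemize}
\item Tarama \cite{Ta} proved energy estimates, uniform in $z$, for $\rho$ in the integral Zygmund class $\Bz$, which contains $BV$. Fanelli and Zuazua \cite{FZ} deduced observability of the string for this class. Upper bounds for eigenfunctions with rough weights were studied by Gekhtman \cite{Ge} and Aigunov \cite{Ai}.
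\item Building on \cite{CDS}, Castro and Zuazua \cite{CZ} constructed H\"older densities with concentrating waves. Finer moduli of continuity are treated in \cite{FZ}. Ghisi and Gobbino \cite{GG1} obtain counterexamples of this type by Baire category. These results produce bad coefficients in a given class. They impose no regularity on the good ones.
\item Recently Ghisi and Gobbino \cite{GG2} found coefficients that admit uniform energy estimates but lie outside the class covered by their second-order energy method. They asked whether regularity of order $W^{1/2,1}$ is necessary.
\item Sum rules relate $L^2$ oscillation of a coefficient to logarithmic integrals of scattering data. See Deift and Killip \cite{DK} for Schr\"odinger operators and Bessonov and Denisov \cite{BeD1,BeD2} for strings. These integrals are taken with respect to Lebesgue measure in the spectral parameter, whereas the present problem sees only the eigenvalues.
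\end{itemize}

We also use a \textbf{mean amplitude hypothesis}, in which the lower bound is imposed on geometric means over the eigenfunctions (Definition \ref{defMAH}). Our results can be summarized as follows.

\begin{thma}
\begin{enumerate}
\item If $c\in\Bz$, the minimal amplitude hypothesis holds, and \eqref{NC} holds for all non-guided eigenfunctions.
\item If $c\in\Bh$, the mean amplitude hypothesis holds, and \eqref{NC} holds outside a set of non-guided eigenfunctions of arbitrarily small density.
\item If $c\notin\Bh$, the minimal amplitude hypothesis fails. The exponent $1/2$ cannot be raised, even if $L^2$ is replaced by $L^1$.
\item The minimal amplitude hypothesis holds for all $C^1$ reparametrizations of $c$ if and only if $c\in BV$. The mean amplitude hypothesis holds for all of them if and only if $c\in\Bh$.
\item A $C^\infty$ reparametrization can destroy the minimal amplitude hypothesis.
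\end{enumerate}
The constants in (1) and (2) are uniform on bounded sets of coefficients.
\end{thma}

Part (1) contains the theorem of \cite{BBD}. It is a direct adaptation of Tarama's argument, and we claim no new idea for it. The contribution of this paper is (2)--(5).

Section \ref{secsetup} gives the precise statements. Section \ref{secsuff} proves the sufficient conditions and Section \ref{secnec} the necessary one. Reparametrizations are studied in Section \ref{secstretch}, and the examples are built in Section \ref{secchirp}.

\section{\textbf{SETUP AND MAIN RESULTS}}\label{secsetup}

Fix $0<c_m<c_M$ and $\eps>0$. Let $\mathscr K$ be the set of measurable functions $c:(0,H)\to[c_m,c_M]$, identified when equal a.e., and put $\rho=1/c$. Let $(\mu_k^2,\phi_k)_{k\ge1}$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $\Omega'$. For each $k$, let $\beta_{k,1}<\beta_{k,2}<\cdots$ be the eigenvalues $\lambda$ of
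\begin{equation}\label{ode}
u''+(\lambda\rho-\mu^2)u=0
\end{equation}
with $\mu=\mu_k$ and $u(0)=u(H)=0$. The real eigenfunctions $u_{k,\ell}$ are normalized by $\int_0^H\rho u_{k,\ell}^2=1$, and $v_{k,\ell}=\phi_ku_{k,\ell}$. The non-guided indices and the \textbf{amplitudes} are
\[
\Ac=\{(k,\ell):\beta_{k,\ell}\ge(c_M+\eps)\mu_k^2\},\qquad
r_{k,\ell}=\big(u_{k,\ell}^2+(u_{k,\ell}')^2/\beta_{k,\ell}\big)^{1/2}.
\]
We write $\Ac(\Lambda)$ for the part of $\Ac$ where $\beta_{k,\ell}\le\Lambda$.

\begin{defn}\label{defMAH}
The coefficient $c$ satisfies the \textbf{minimal amplitude hypothesis} if
\[
\inf\{r_{k,\ell}(y):(k,\ell)\in\Ac,\ y\in[0,H]\}>0.
\]
It satisfies the \textbf{mean amplitude hypothesis} if, for some $M$,
\begin{equation}\label{mean}
\sum_{\ell\le N:\ (k,\ell)\in\Ac}\log^+\frac1{r_{k,\ell}(y)}\le MN\qquad\text{for all }k,N\ge1,\ y\in[0,H].
\end{equation}
\end{defn}

In \cite{BBD} the first condition is written with $u^2+(u')^2$. The two forms are equivalent (Remark \ref{remequiv}).

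We call $\omega=\omega'\times E$ \textbf{admissible} if $E\subseteq(0,H)$ has positive measure and $\inf_k\|\phi_k\|_{L^2(\omega')}>0$. Every layer $\Omega'\times(a,b)$ is admissible.

Extend $c$ by $c_M$ outside $(0,H)$. The classes $\Bz$ and $\Bh$ are defined, respectively, by the finiteness of
\[
[c]_1=\sup_{h>0}\frac{\|c(\cdot+h)-2c+c(\cdot-h)\|_{L^1}}h,\qquad
[c]_{1/2}=\sup_{h>0}\frac{\|c(\cdot+h)-c\|^2_{L^2}}h .
\]
Within $\mathscr K$ one has $BV\subsetneq\Bz\subsetneq\Bh$, and the last class contains $C^{1/2}$ and $H^{1/2}$. Moreover, $c\in\Bh$ if and only if for every $K\ge1$ there is $\tilde\rho\in H^1(0,H)$, with values in $[1/c_M,1/c_m]$, such that
\begin{equation}\label{Kfun}
K\|\rho-\tilde\rho\|_{L^2}^2+K^{-1}\|\tilde\rho'\|_{L^2}^2\le C
\end{equation}
with $C$ independent of $K$. In one direction, mollify $\rho$ at scale $1/K$; this gives a constant proportional to $[c]_{1/2}$. In the other, use the triangle inequality with $K=1/h$.

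\medskip
\noindent$\bullet$ \textbf{SUFFICIENT CONDITIONS.}

\begin{thm}[The Zygmund class]\label{thmZ}
If $[c]_1\le V$, then $|\log r_{k,\ell}(y)|\le C(1+V)$ for all $(k,\ell)\in\Ac$ and all $y$, where $C=C(H,c_m,c_M,\eps)$. For each admissible $\omega$, \eqref{NC} holds on $\Ac$ with one constant for all such $c$.
\end{thm}

\begin{thm}[Non-concentration with half a derivative]\label{thmhalf}
If $[c]_{1/2}\le V$, then \eqref{mean} holds with $M=M(H,c_m,c_M,\eps,V)$. For every $\delta>0$ there is a set $\mathscr G\subseteq\Ac$ with
\[
\liminf_{\Lambda\to\infty}\frac{\#(\mathscr G\cap\Ac(\Lambda))}{\#\Ac(\Lambda)}\ge1-\delta
\]
on which \eqref{NC} holds for every admissible $\omega$. The constant $\mathfrak f_\omega$ depends on $\delta$, and depends on $c$ only through $V$.
\end{thm}

\noindent$\bullet$ \textbf{A NECESSARY CONDITION.}

\begin{thm}\label{thmnec}
Let $c\in\mathscr K$. If $\inf_{\ell,y}r_{k,\ell}(y)>0$ for a single $k$, then $c\in\Bh$. In particular, the minimal amplitude hypothesis implies $c\in\Bh$.
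\end{thm}

As an illustration, take a Weierstrass profile $c=c_0+t\sum_j2^{-js}\cos(2^jy)$ in $\mathscr K$, with $t\ne0$. It satisfies the minimal amplitude hypothesis for $s=1$ and violates it for every $s<1/2$. It satisfies the mean amplitude hypothesis for $s\ge1/2$.

\medskip
\noindent$\bullet$ \textbf{EXACT CRITERIA.}
The thicknesses of physical layers are known only approximately. Let $\mathscr D$ be the group of increasing $C^1$ diffeomorphisms of $[0,H]$. With the $C^1$ topology it is a Baire space. For $\psi\in\mathscr D$, the coefficient $c_\psi=c\circ\psi^{-1}$ describes the same layers, stretched by the factor $\psi'$.

\begin{thm}\label{thmstretch}
Let $c\in\mathscr K$.
\begin{enumerate}
\item[(a)] If $c\in BV$, every $c_\psi$ satisfies the minimal amplitude hypothesis. Otherwise this is so only for a meager set of $\psi\in\mathscr D$.
\item[(b)] Suppose that $c$ has unbounded variation on a compact subinterval of $(0,H)$. Then, for $\psi$ outside a meager set, the normalized non-guided eigenfunctions for $c_\psi$ contain a sequence whose mass in some fixed layer tends to zero.
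\item[(c)] If $c\in\Bh$, every $c_\psi$ satisfies the mean amplitude hypothesis. Otherwise this is so only for a meager set of $\psi\in\mathscr D$.
\end{enumerate}
\end{thm}

\noindent$\bullet$ \textbf{SHARPNESS.}

\begin{thm}\label{thmex}
\begin{enumerate}
\item[(a)] Let $\sigma>0$ satisfy $\liminf_{h\to0}\sigma(h)/\sqrt h=0$. There is a continuous $c\in\mathscr K$ satisfying the minimal amplitude hypothesis such that $\|c(\cdot+h)-c\|_{L^1}$ is not $O(\sigma(h))$ and $c\notin W^{1/2,1}$.
\item[(b)] There are a continuous $c\in\mathscr K$ and a $C^\infty$ map $\psi\in\mathscr D$ such that $c$ satisfies the minimal amplitude hypothesis and $c_\psi$ does not.
\end{enumerate}
\end{thm}

By (b), no H\"older, Sobolev, Besov or variation class is both necessary and sufficient for the minimal amplitude hypothesis. The necessary moduli of continuity, on the other hand, are completely determined.

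\begin{cor}
Let $1\le p<\infty$ and $\sigma>0$. The minimal amplitude hypothesis implies $\|c(\cdot+h)-c\|_{L^p}=O(\sigma(h))$ as $h\to0$ if and only if $h^{\min(1/2,1/p)}=O(\sigma(h))$.
\end{cor}
\begin{proof}
The ``if'' part follows from Theorem \ref{thmnec}, by H\"older's inequality for $p\le2$ and by the boundedness of $c$ for $p\ge2$. For the converse, use Theorem \ref{thmex}(a) when $p\le2$ and a step function when $p\ge2$.
\end{proof}

\begin{rem}
The proofs also address the question of \cite{GG2}. A uniform energy estimate for $u''+z^2\rho u=0$ makes the function $f$ of Lemma \ref{lemsum} bounded on $\RR$. Hence it forces $\rho\in\Bh\subset W^{s,1}$ for all $s<1/2$. It does not force $\rho\in W^{1/2,1}$, because Proposition \ref{propchirp} applies to all solutions.
\end{rem}

\begin{rem}
We do not decide whether the mean amplitude hypothesis for one unstretched coefficient implies $c\in\Bh$. Also, Theorems \ref{thmnec} and \ref{thmstretch}(c) concern amplitudes. We do not claim that \eqref{NC} alone implies any regularity.
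\end{rem}

\section{\textbf{NON-GUIDED WAVES BEYOND BOUNDED VARIATION}}\label{secsuff}

In this section constants depend only on $d,H,c_m,c_M,\eps$, and in Subsection \ref{subhalf} also on $V$. We write $X\asymp Y$ when $X/Y$ lies between two such positive constants. If $K^2\ge(c_M+\eps)\mu^2$, then
\begin{equation}\label{gdef}
g:=\rho-\frac{\mu^2}{K^2}\in\Big[g_0,\frac1{c_m}\Big],\qquad g_0=\frac1{c_M}-\frac1{c_M+\eps}>0 .
\end{equation}

\subsection{\textbf{AMPLITUDE AND MASS}}

\begin{claim}\label{claimbasic}
Let $(k,\ell)\in\Ac$, $K=\sqrt{\beta_{k,\ell}}$, $u=u_{k,\ell}$ and $r=r_{k,\ell}$. Then $K\asymp\ell$, $\int_0^Hr^2\asymp1$ and $|(\log r)'|\le CK$. For every set $E\subseteq(0,H)$ of positive measure,
\begin{equation}\label{jensen}
\int_Eu^2\ge|E|\exp\Big(-\frac2{|E|}\Big[C+\int_0^H\log^+\frac1r\Big]\Big).
\end{equation}
\end{claim}
\begin{proof}
The Pr\"ufer substitution $u=r\sin\vartheta$, $u'=Kr\cos\vartheta$ gives
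\[
\vartheta'=K(\cos^2\vartheta+g\sin^2\vartheta)\asymp K,\qquad(\log r)'=K(1-g)\sin\vartheta\cos\vartheta .
\]
The total increase of $\vartheta$ is $\ell\pi$. Hence $K\asymp\ell$ and $\int_0^H\log(1/|\sin\vartheta|)\,dy\le C$. The identity $\int(u')^2=K^2\int gu^2$ gives $\int r^2\asymp1$. Finally, \eqref{jensen} is Jensen's inequality on $E$.
\end{proof}

\begin{rem}\label{remequiv}
We have $u^2+(u')^2\ge r^2/C$, and $u^2+(u')^2=r^2$ at the zeros of $u'$. Every point lies within $C/K$ of such a zero. Therefore $\min r^2\asymp\min(u^2+(u')^2)$.
\end{rem}

\subsection{\textbf{THE ZYGMUND CASE: PROOF OF THEOREM \ref{thmZ}}}
We follow \cite{Ta}. Let $u''+K^2gu=0$, let $b$ be smooth and positive, and set
\begin{equation}\label{energy}
\mathcal E=(u/b)^2+K^{-2}(bu'-b'u)^2 .
\end{equation}
Then $\mathcal E'=2u(bu'-b'u)(b^{-3}-gb-b''/K^2)$, so that
\begin{equation}\label{energy2}
|(\log\mathcal E)'|\le Kb^2|b^{-4}-g|+b|b''|/K .
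\end{equation}
Let $\tilde c$ be the convolution of $c$ with an even nonnegative mollifier at scale $1/K$. Both $\tilde c-c$ and $\tilde c''$ are weighted integrals of second differences of $c$. Thus $\|\tilde c-c\|_{L^1}\le CV/K$ and $\|\tilde c''\|_{L^1}\le CVK$. Integration by parts gives $\|\tilde c'\|_{L^2}^2\le c_M\|\tilde c''\|_{L^1}$.

Take $b=(1/\tilde c-\mu_k^2/K^2)^{-1/4}$. Then $b\asymp1$, $|b'|\le CK$ and $\|b''\|_{L^1}\le CVK$. Hence $\mathcal E\asymp r^2$, and the right side of \eqref{energy2} has integral at most $CV$. Since $\int r^2\asymp1$, we get $|\log r|\le C(1+V)$. Now \eqref{jensen} yields \eqref{NC}.\qed

\subsection{\textbf{HALF A DERIVATIVE: PROOF OF THEOREM \ref{thmhalf}}}\label{subhalf}
Fix $\mu=\mu_k$ and $K\ge1$ with $K^2\ge(c_M+\eps)\mu^2$. Write
\[
\lambda=K^2+K\zeta,\qquad\zeta=x+i\eta,\qquad W=g_0c_mK/4 .
\]
For an interval $I\subseteq[0,H]$, let $T_I(\zeta)$ be the matrix that carries $(u,u'/K)$ across $I$ for solutions of \eqref{ode}. It is entire in $\zeta$ and has determinant one, so $\|T_I^{-1}\|=\|T_I\|\ge1$.

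The first step is a localized sum rule, in the spirit of \cite{DK,BeD1}.

\begin{lem}\label{lemleb}
For every $I$ we have $\int_{-W}^W\log\|T_I(x)\|\,dx\le CK$.
\end{lem}
\begin{proof}
Let $u$ solve \eqref{ode} with $(u,u'/K)=(1,-i)$ at the left end of $I$. Let $a(\zeta)$ be the value of $u+iu'/K$ at the right end. For real $\zeta$ one computes $|a|^2=\|T_I\|_{HS}^2+2$, so $\log|a|\ge\log\|T_I\|\ge0$.

For $\eta\ge0$ the function $\re(iu'\bar u)$ starts at $K$ and has derivative $K\eta\rho|u|^2\ge0$. Hence $u\neq0$, the function $m=iu'/(Ku)$ has positive real part, and $a\ne0$.

Let $|x|\le2W$ and $0<\eta\le2W$. With $\tilde\rho$ from \eqref{Kfun}, put
\[
q=K^{-1}\sqrt{\lambda\rho-\mu^2},\qquad\tilde q=K^{-1}\sqrt{\lambda\tilde\rho-\mu^2},\qquad e=|\tilde\rho'|+K|\rho-\tilde\rho| .
\]
Then $\|e\|_{L^2}^2\le CK$. By the choice of $W$, both $q^2$ and $\tilde q^2$ have real part at least $g_0/2$. So $\re\tilde q\asymp1$ and $\im\tilde q\asymp\eta/K$.

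Set $w_\pm=\tilde qu\pm iu'/K=u(\tilde q\pm m)$ and $Z=w_-/w_+$. Since $\re m>0$, we have $|\tilde q+m|\asymp1+|m|\asymp|1+m|$. Thus $|Z|\le C$, while $|w_+|\asymp1$ at the left end of $I$ and $|w_+|\asymp|a|$ at the right end. The equation gives
\[
w_\pm'=\mp iK\tilde qw_\pm+\big(\tilde q'\mp iK(q^2-\tilde q^2)\big)u,\qquad u=\frac{1+Z}{2\tilde q}\,w_+ .
\]
Consequently $Z'=2iK\tilde qZ+O(e)$, where $\re(2iK\tilde q)\le-\eta/C$. By Young's inequality,
\[
\|Z\|_{L^2(I)}\le C\big(\eta^{-1/2}+\eta^{-1}\|e\|_{L^2}\big)\le C\sqrt K/\eta .
\]
Next, $\tilde q+(q^2-\tilde q^2)/(2\tilde q)=q+(q-\tilde q)^2/(2\tilde q)$, and so
\[
\frac{w_+'}{w_+}=-iKq+\frac{\tilde q'}{2\tilde q}+O\big(|Z|e+e^2/K\big).
\]
Integrate the real part over $I$. The function $\gamma(\zeta)=\log|a(\zeta)|-K\int_I\im q\,dy$ then satisfies $|\gamma|\le CK/\eta$.

Now $\gamma$ is harmonic near the closed rectangle, and $\gamma=\log|a|$ on its real side. Take $0\le\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\varphi=\eta\,\chi(x/W)\chi(\eta/W)$. Then $|\Delta\varphi|\le C\eta/K^2$. Green's formula gives
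\[
\int\gamma(x)\chi(x/W)\,dx=-\iint_{\eta>0}\gamma\,\Delta\varphi\le CK .\qedhere
\]
\end{proof}

The eigenvalues may cluster exactly where $T_I$ is large. To control this we use a form of the known comparison between area and half-plane capacity (cf.\ \cite{LLN}).

\begin{claim}\label{claimarea}
Let $G$ be the Poisson integral of a bounded, compactly supported, nonnegative function with integral $\mathfrak m$. Then the set $\{\zeta:\eta>0,\ G(\zeta)>\eta\}$ has area at most $\mathfrak m$.
\end{claim}
\begin{proof}
Let $F=\min(G,\eta)$ and $X=F\nabla\eta-(\eta-F)\nabla G$. Since $G$ and $\eta$ are harmonic, $\operatorname{div}X=|\nabla F|^2$ a.e. As $|\nabla G|\le G/\eta$, we have $|X|\le2\eta$, so $X$ has no flux through the real axis.

For $\zeta=Re^{i\theta}$ with $R\to\infty$ we have $F=G\sim\mathfrak m\sin\theta/(\pi R)$ and $\partial_RG\sim-G/R$. So the flux through the half-circle tends to $\frac{2\mathfrak m}\pi\int_0^\pi\sin^2\theta\,d\theta=\mathfrak m$. Thus $\iint|\nabla F|^2=\mathfrak m$, and $|\nabla F|=1$ on the set in question.
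\end{proof}

\begin{prop}\label{propwindow}
For $K$ larger than a constant and every $y\in[0,H]$, the sum of $\log^+(1/r_{k,\ell}(y))$ over the eigenvalues with $|\zeta|\le W/4$ is at most $CK$.
\end{prop}
\begin{proof}
Let $\Phi=\log\|T_{[0,y]}\|+\log\|T_{[y,H]}\|$. This function is nonnegative, subharmonic and even in $\eta$. Gronwall's inequality gives $\Phi\le CK(1+|\zeta|/K)^{1/2}$. By the Phragm\'en--Lindel\"of principle, $\Phi$ is dominated by its Poisson integral. Hence
\[
\Phi(\zeta)\le G(\zeta)+C\eta\qquad(|x|\le W/2,\ \eta>0),
\]
where $G$ is the Poisson integral of $\Phi\mathbf 1_{[-W,W]}$. By Lemma \ref{lemleb}, its mass is $\mathfrak m\le CK$.

\textbf{Step 1: a local scale.} Given $|x|\le W/4$, let $s=s(x)$ be the least number $s\ge1$ with $G(x+is)\le s$. Then $s\le C\sqrt K$, so $5s\le W/4$ for large $K$. For $0<t<5s$, the semigroup property of the Poisson kernel and Harnack's inequality give
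\[
\int_{x-5s}^{x+5s}G(\xi+it)\,d\xi\le Cs\,G(x+i(s+t))\le Cs^2 .
\]
So the integral of $\Phi$ over the disc $|\zeta-x|<5s$ is at most $Cs^3$. By the sub-mean value property,
\begin{equation}\label{disc}
\Phi(\zeta)\le Cs\qquad\text{for }|\zeta-x|\le4s .
\end{equation}

\textbf{Step 2: the eigenvalues in $[x-3s,x+3s]$.} Let $T=T_{[0,H]}$. The eigenvalues are the zeros of the entry $T_{12}$. They interlace with the zeros of $T_{22}$, because the Pr\"ufer angle at $H$ increases with $\lambda$. By \eqref{disc}, both entries are at most $e^{Cs}$ in the disc, and one of them has modulus at least $e^{-Cs}$ at $x$. By Jensen's formula, there are at most $Cs$ eigenvalues in $[x-3s,x+3s]$.

At such an eigenvalue let $U=(u_{k,\ell},u_{k,\ell}'/K)$, so that $|U|\asymp r_{k,\ell}$. Lagrange's identity $(u'\partial_\lambda u-u\,\partial_\lambda u')'=\rho u^2$ and the normalization give
\[
|\partial_\zeta T_{12}|=\frac1{|U(0)||U(H)|}.
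\]
The left side is at most $e^{Cs}$, by \eqref{disc} and Cauchy's estimate. Therefore $|U(y)|^2\ge e^{-\Phi}|U(0)||U(H)|\ge e^{-Cs}$. The interval $[x-3s,x+3s]$ thus contributes at most $Cs^2$ to the sum.

\textbf{Step 3: covering.} By compactness and Vitali's lemma, there are finitely many disjoint intervals $(x_j-s_j,x_j+s_j)$, with $s_j=s(x_j)$, whose triples cover $[-W/4,W/4]$. At most $CK$ of them have $s_j=1$.

For the others, $G(x_j+is_j)=s_j$. By Harnack's inequality, $CG>\eta$ on the disjoint boxes $(x_j-s_j,x_j+s_j)\times(s_j,2s_j)$. Claim \ref{claimarea}, applied to $CG$, bounds their total area by $CK$. Hence $\sum_js_j^2\le CK$.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem \ref{thmhalf}.}
By Claim \ref{claimbasic}, the eigenvalues in \eqref{mean} are at most $CN^2$, and those below a fixed constant contribute $O(1)$. The rest are covered by windows as in Proposition \ref{propwindow}, with $K\le CN$ running through a geometric progression. Summing gives \eqref{mean}.

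By the min--max principle, $\beta_{k,\ell}/(\mu_k^2+\pi^2\ell^2/H^2)\in[c_m,c_M]$. So $\Ac(\Lambda)$ contains all pairs with $\mu_k^2\le\Lambda/C$ and $\Lambda/4\le c_M\pi^2\ell^2/H^2\le\Lambda/2$. It is contained in $\{\mu_k^2\le C\Lambda,\ \ell\le C\sqrt\Lambda\}$. Weyl's law for $\Omega'$ and \eqref{mean} then give, for large $\Lambda$,
\[
\sum_{(k,\ell)\in\Ac(\Lambda)}\int_0^H\log^+\frac1{r_{k,\ell}}\le C_1\,\#\Ac(\Lambda).
\]
Let $\mathscr G$ be the set of pairs for which the integral is at most $C_1/\delta$. Chebyshev's inequality gives the density bound, and \eqref{jensen} gives \eqref{NC}.\qed

\section{\textbf{HALF A DERIVATIVE IS NECESSARY (SEE THEOREM \ref{thmnec})}}\label{secnec}

In this section and the next, $\mu\ge0$ is fixed and constants may also depend on $c$ and $\mu$. Let $S(y,z)$ be the solution of \eqref{ode} with $\lambda=z^2$, $S(0,z)=0$ and $S'(0,z)=1$.

\subsection{\textbf{A SUM RULE}}
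The following lemma is a high-frequency relative of the Szeg\H o theorem for strings \cite{BeD1,BeD2}. We give a direct proof.

\begin{lem}\label{lemsum}
Let $0<b\le H$ and $f(z)=zS(b,z)$. If $\int_0^K\log^+|f(x)|\,dx=O(K)$ as $K\to\infty$, then $c\in\Bh$ on $(0,b)$.
\end{lem}
\begin{proof}
Put $L=\int_0^b\sqrt\rho$. The Volterra series for $S$ shows that $|S(b,z)|\le S(b,i|z|)$. Let $z=i\kappa$ with $\kappa\ge1$, so that $S,S'\ge0$. For smooth $n>0$, the function $F=\kappa nS+S'$ satisfies $F'\le(\kappa\max(n,\rho/n)+C_n)F$. Letting $n\to\sqrt\rho$ in $L^1$, with uniform upper and lower bounds, we see that $f$ has exponential type at most $L$.

An entire function of type at most $L$ with a convergent logarithmic integral satisfies \cite[Chapter III]{Ko}
\[
\log|f(i\kappa)|\le L\kappa+\frac1\pi\int_\RR\frac{\kappa\log^+|f(x)|}{x^2+\kappa^2}\,dx .
\]
Since $f$ is odd, our assumption gives $\kappa S(b,i\kappa)\le Ce^{L\kappa}$.

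Let $\varphi''=\kappa^2\rho\varphi$, $\varphi(0)=1$, $\varphi'(0)=\kappa c_M^{-1/2}$. The function $m=\varphi'/(\kappa\varphi)$ solves $m'=\kappa(\rho-m^2)$, so it stays in $[c_M^{-1/2},c_m^{-1/2}]$. Comparison with the case $\mu=0$ gives
\[
S(b,i\kappa)\ge\varphi(b)\int_0^b\varphi^{-2}\ge\frac{\varphi(b)}{C\kappa}.
\]
Hence $\kappa\int_0^bm=\log\varphi(b)\le L\kappa+C$. Now integrate the identity
\[
\kappa\frac{(m-\sqrt\rho)^2}m=2\kappa(m-\sqrt\rho)+\frac{m'}m .
\]
We obtain $\kappa\|m^2-\rho\|_{L^2(0,b)}^2\le C$, and therefore $\|m'\|_{L^2(0,b)}^2\le C\kappa$. This is \eqref{Kfun} on $(0,b)$, with $K=\kappa$ and $\tilde\rho=m^2$.
\end{proof}

\subsection{\textbf{FROM THE EIGENVALUES TO ALL FREQUENCIES}}
Theorem \ref{thmnec} follows from Lemma \ref{lemsum} and the next proposition. For its last sentence, note that $(1,\ell)\in\Ac$ for all but finitely many $\ell$.

\begin{prop}\label{propgap}
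Fix $k$ and let $z_n=\sqrt{\beta_{k,n}}$. If $\inf_{n,y}r_{k,n}(y)>0$, then $z_{n+1}-z_n\asymp1$, and $f(z)=zS(H,z)$ is bounded on $\RR$.
\end{prop}
\begin{proof}
The substitution $u=\cosh(\mu y)w(t)$, $dt=\cosh^{-2}(\mu y)\,dy$, turns \eqref{ode} into $w_{tt}+\lambda\rho\cosh^4(\mu y)w=0$. It preserves the eigenvalues and the normalization. It changes the amplitudes and $f$ by factors bounded above and below. So we may assume $\mu=0$.

Write $U_n=(u_n,u_n'/z_n)=r_n(\sin\vartheta_n,\cos\vartheta_n)$, with $\vartheta_n(0)=0$ and $r_n\ge\mathfrak r>0$. Put $\delta_n=z_{n+1}-z_n$ and
\[
[X,Y]=X_2Y_1-X_1Y_2,\qquad\langle X,Y\rangle=\rho X_1Y_1+X_2Y_2 .
\]
Then $\int_0^H\langle U_n,U_n\rangle=2$, and
\begin{equation}\label{wr}
[U_m,U_n]=r_mr_n\sin(\vartheta_n-\vartheta_m),\qquad[U_m,U_n]'=(z_n-z_m)\langle U_m,U_n\rangle .
\end{equation}

\textbf{Step 1: the gaps are bounded below.} The difference $\vartheta_{n+1}-\vartheta_n$ goes from $0$ to $\pi$. At a point where it equals $\pi/2$, \eqref{wr} and the Cauchy--Schwarz inequality give $\mathfrak r^2\le2\delta_n$.

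\textbf{Step 2: the gaps are bounded above.} Sturm comparison from both ends gives $0<\vartheta_{n+1}-\vartheta_n<\pi$ in $(0,H)$. For $n\ge2$ we can therefore define, in $(0,H)$,
\[
X=\frac{U_{n+1}}{[U_n,U_{n+1}]},\qquad Y=\frac{U_{n-1}}{[U_n,U_{n-1}]},\qquad P=[X,Y].
\]
Since $[U_n,X]=[U_n,Y]=1$, we have $X-Y=PU_n$ and $|X|\ge1/r_n$. Differentiating the three Wronskians in $P$ by \eqref{wr}, we find
\begin{align*}
P'&=-(\delta_n+\delta_{n-1})\langle X,Y\rangle-\delta_n\langle PU_n,X\rangle+\delta_{n-1}\langle PU_n,Y\rangle\\
&=-\delta_n\langle X,X\rangle-\delta_{n-1}\langle Y,Y\rangle .
\end{align*}
By Step 1 and $r_n\ge\mathfrak r$,
\[
-P'\ge C^{-1}\big(\delta_n|X|^2+|X-Y|^2\big)\ge C^{-1}r_n^{-2}(\delta_n+P^2).
\]
Divide by $\delta_n+P^2$ and integrate. This gives $\int_0^Hr_n^{-2}\le C\pi/\sqrt{\delta_n}$. On the other hand, $\int r_n^{-2}\ge H^2/\int r_n^2\ge1/C$. So $\delta_n\le C$.

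\textbf{Step 3: the bound for $f$.} Lagrange's identity gives $|f'(z_n)|=2/(r_n(0)r_n(H))\le2/\mathfrak r^2$. By Hadamard's theorem, $f(z)=Hz\prod_n(1-z^2/z_n^2)$. Let $F(x)=\log|f(x+i)|$, and let $\xi$ run over the zeros of $f$. They are real and uniformly separated, so
\[
|F''(x)|\le\sum_\xi\frac1{1+(x-\xi)^2}\le C
\]
and
\[
F(z_n)=\log|f'(z_n)|+\frac12\sum_{\xi\ne z_n}\log\Big(1+\frac1{(z_n-\xi)^2}\Big)\le C .
\]
By Step 2, the even function $F$ is bounded above on $\RR$. Finally, $|f(x)|\le|f(x+i)|$.
\end{proof}

\section{\textbf{STRETCHING THE LAYERS (SEE THEOREM \ref{thmstretch})}}\label{secstretch}

The class $BV$ is invariant under $\mathscr D$, and so is $\Bh$, by \eqref{Kfun}. The positive statements of Theorem \ref{thmstretch} thus follow from Theorems \ref{thmZ} and \ref{thmhalf}. For the others we use only $\mu=\mu_1$.

Let $p=\psi'$, and let $u$ solve \eqref{ode} for the coefficient $c_\psi$, with $\lambda=z^2$. Then $U=(u,u'/z)\circ\psi$ satisfies
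\begin{equation}\label{control}
U'=zp(s)B(s)U,\qquad B=\begin{pmatrix}0&1\\-g&0\end{pmatrix},\qquad g=\rho(s)-\mu^2/z^2 .
\end{equation}
We regard $p$ as a control. In the variable $s$ the Rayleigh quotient is
\[
\int\big(p^{-1}(F')^2+\mu^2pF^2\big)\Big/\int p\rho F^2 .
\]
So the frequencies $z_\ell=\sqrt{\beta_{1,\ell}}$ obey
\begin{equation}\label{lip}
|\log z_\ell(p)-\log z_\ell(\tilde p)|\le\|\log p-\log\tilde p\|_\infty .
\end{equation}
In particular, each normalized eigenfunction depends continuously on $\psi$, up to sign.

\begin{claim}\label{claimphase}
Suppose that $c$ is not constant on the open interval $J$. There is $\chi\in C_c(J)$, with $\int\chi=0$ and $|\chi|\le1$, having the following property. Given $0<\delta\le1/4$, there are $C$ and $z_0$ such that for $z\ge z_0$ and $1/2\le p\le2$, the number $z$ is a frequency of $p+t\chi$ for at least $z/C$ values of $t\in[0,\delta]$.
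\end{claim}
\begin{proof}
Since $\sqrt\rho$ is not constant on $J$, we can choose $\chi$ as above with $\int\chi\sqrt\rho\ne0$. Let $U(0)=(0,1)$. For smooth $n>0$, the Pr\"ufer angle $\theta$ of $(nU_1,U_2)$ differs from that of $U$ by less than $\pi$, and
\[
\theta'=zp\big(n\cos^2\theta+(g/n)\sin^2\theta\big)+(n'/n)\sin\theta\cos\theta .
\]
Let $n\to\sqrt\rho$ in $L^1$. We find that the angle of $U(H)$ is $z\int_0^Hp\sqrt\rho+o(z)$, uniformly for bounded $p$. Hence the angles for $t=0$ and $t=\delta$ differ by $\delta z\int\chi\sqrt\rho+o(z)$. Each multiple of $\pi$ in between is attained for some $t$.
\end{proof}

\subsection{\textbf{THE MINIMAL AMPLITUDE: PROOF OF (a) AND (b)}}
The key point is that unbounded variation allows a small control to amplify any solution.

\begin{lem}\label{lemreach}
Let $c$ have unbounded variation on $(a,b)$, and let $0<\delta\le1/4$ and $D>0$. The following holds for all large $z$. For every $a'\in[0,a]$ and $X_0\in\RR^2$ there are continuous controls $p_1,p_2$, with $|p_i-1|\le\delta$ and $p_i=1$ outside $(a',b)$, whose solutions with $U^i(a')=X_0$ satisfy
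\[
|\det(U^1(b),U^2(b))|\ge D|X_0|^2 .
\]
\end{lem}
\begin{proof}
Assume $|X_0|=1$. By approximation in $L^1$ we may use measurable controls. Let $\mathcal R(s)$ be the closed convex hull of the vectors $\pm U(s)$, over all controls with $|p-1|\le\delta$. Let $\mathcal A(s)$ be its area.

For $s<s'$, every propagator $T$ of \eqref{control} from $s$ to $s'$ preserves area and maps $\mathcal R(s)$ into $\mathcal R(s')$. So $\mathcal A$ is nondecreasing. Also, $\mathcal A(b)$ is at most four times the supremum of the determinants in the statement. If the lemma fails, then $\mathcal A(b)\le4D$ along a sequence $z\to\infty$, for some choices of $a'$ and $X_0$. The constants below are independent of $z$ and of these choices.

Let $h=\tau/z$, with $\tau>0$ small and fixed. Between $s$ and $s+h$, the constant controls $1\pm\delta$ send a vector $X$ to
\[
X_\pm=X+(1\pm\delta)\tau\bar BX+O(\tau^2|X|),
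\]
where the bar denotes the mean over $[s,s+h]$. Since $|\det(X,\bar BX)|=\bar gX_1^2+X_2^2$, we get $|\det(X_+,X_-)|\ge|X|^2/C$. Hence, for $s\in I=[a+h,b-h]$, the set $\mathcal R(s)$ has area at least $1/C$ and lies in the disc of radius $C$. Its matrix of second moments
\[
\Sigma(s)=\int_{\mathcal R(s)}XX^t\,dX
\]
is therefore bounded and uniformly positive definite on $I$.

For $s<s'$ in $I$, the matrix $\Sigma(s')-T\Sigma(s)T^t$ is the integral of $XX^t$ over $\mathcal R(s')\setminus T\mathcal R(s)$. Its norm is thus at most $C(\mathcal A(s')-\mathcal A(s))$. Apply this to the controls $1\pm\delta$, and sum over partitions of $I$ whose mesh tends to zero. It follows that both functions
\[
\Sigma(s)-(1\pm\delta)z\int_{a+h}^s(B\Sigma+\Sigma B^t)
\]
have total variation at most $C$ on $I$. Taking linear combinations,
\[
\operatorname{Var}_I\Sigma\le C,\qquad\int_I\|B\Sigma+\Sigma B^t\|\le C/z .
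\]
The off-diagonal entry of $B\Sigma+\Sigma B^t$ is $\Sigma_{22}-g\Sigma_{11}$. So the functions $\Sigma_{22}/\Sigma_{11}$ have uniformly bounded variation and tend to $\rho$ in $L^1_{\rm loc}(a,b)$. By lower semicontinuity, $\rho\in BV(a,b)$. This is a contradiction.
\end{proof}

Now let $c\notin BV$. There is $y_0\in[0,H]$ such that $c$ has unbounded variation in every neighborhood of $y_0$. In case (b) we can take $0<y_0<H$. The function $c$ cannot be constant on each side of $y_0$. So, after a reflection, there are $y_0<b<b'<H$ such that $c$ is not constant on $J=(b',H)$.

For $M\in\mathbb N$ we define a closed set $\mathscr F_M\subseteq\mathscr D$ by a condition on the eigenfunctions for $c_\psi$.
\begin{itemize}
\item In case (a), put $a=0$ and require $r_{1,\ell}(0)\ge1/M$ for all $\ell$.
\item In case (b), fix $0<a_0<a<y_0$. Require $\int u_{1,\ell}^2\ge1/M$, for all $\ell$, on both $(0,\psi(a_0))$ and $(\psi(a_0),\psi(a))$.
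\end{itemize}
It suffices to show that $\mathscr F_M$ has no interior point. Suppose that $\psi_0$ is one. Replacing $c$ by $c_{\psi_0}$, and the chosen points by their images, we may assume that $\psi_0$ is the identity.

Let $U$ correspond to the normalized eigenfunction for $p=1$ with a large frequency $z$. In case (a) put $a'=0$. In case (b) choose $a'\in(a_0,a)$ with $|U(a')|^2\ge1/(MH)$. Apply Lemma \ref{lemreach} with $X_0=U(a')$. Both solutions equal $U$ on $[0,a']$, and their determinant is constant on $[b,b']$. So one of them satisfies
\begin{equation}\label{big}
\int_b^{b'}|U^i|^2\ge D(b'-b)|U(a')|^2 .
\end{equation}

We now change $p_i$ on $J$ only. First add a multiple, of size $O(\delta)$, of a fixed bump function, to restore $\int_0^Hp=H$. Then add $t\chi$ from Claim \ref{claimphase}, to make $z$ a frequency again. If $\delta$ was chosen small, independently of $D$, the resulting $\psi$ lies in $\mathscr F_M$.

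On $[0,a']$ the new normalized eigenfunction is $U/\mathcal N$, where $\mathcal N^2\ge D|U(a')|^2/C$ by \eqref{big} and Claim \ref{claimbasic}. In case (a) its amplitude at $0$ is at most $C/\sqrt D$. In case (b) its mass on $(0,a_0)$ is at most $CM/D$. For large $D$ this contradicts $\psi\in\mathscr F_M$.\qed

\subsection{\textbf{THE MEAN AMPLITUDE: PROOF OF (c)}}
We use spectral averaging. Suppose that $c_\psi$ satisfies the mean amplitude hypothesis for a non-meager set of $\psi$. Then, for some $M$, the closed set of those $\psi$ for which
\begin{equation}\label{ends}
\sum_{\ell\le N}\Big(\log^+\frac1{r_{1,\ell}(0)}+\log^+\frac1{r_{1,\ell}(H)}\Big)\le MN\quad\text{for all }N
\end{equation}
has an interior point. We may assume again that it is the identity. We must show that $c\in\Bh$.

If $c$ is a step function, there is nothing to prove. Otherwise there is $b$ such that $c$ is constant on neither $(0,b)$ nor $J=(b,H)$. Take $p=1+t\chi$, $0\le t\le\delta$, as in Claim \ref{claimphase}, with $\delta$ so small that \eqref{ends} holds. The coefficient is unchanged on $(0,b)$. Hence $f(z)=zS(b,z)$ does not depend on $t$, and
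\[
|f(z_\ell(t))|=|u_{1,\ell}(b)|/r_{1,\ell}(0).
\]
Every normalized $F$ in the span of $u_{1,1},\dots,u_{1,N}$ satisfies $F(b)^2\le2\|F\|_{L^2}\|F'\|_{L^2}\le CN$. Therefore $\sum_{\ell\le N}u_{1,\ell}(b)^2\le CN$. Together with \eqref{ends}, this gives $\sum_{\ell\le N}\log^+|f(z_\ell(t))|\le CN$.

Given a large $K$, take $N\le CK$ with $z_N(t)\ge K$ for all $t$. By \eqref{lip}, $|z_\ell'(t)|\le Cz_\ell(t)$. The change of variables formula for Lipschitz maps and Claim \ref{claimphase} now yield
\[
CK\ge\sum_{\ell\le N}\int_0^\delta\log^+|f(z_\ell(t))|\,\frac{|z_\ell'(t)|}{z_\ell(t)}\,dt\ge\frac1C\int_{z_0}^K\log^+|f(z)|\,dz .
\]
By Lemma \ref{lemsum}, $c\in\Bh$ on $(0,b)$. By symmetry the same holds on $(b,H)$. Since $c$ is bounded, the junction adds only $O(h)$ to $\|c(\cdot+h)-c\|_{L^2}^2$.\qed

\section{\textbf{CHIRPED COEFFICIENTS (SEE THEOREM \ref{thmex})}}\label{secchirp}

We use groups of $N$ identical bumps, of height about $N^{-1/2}$, whose spacing increases slowly. As in a Landau--Zener crossing, a wave of comparable wavelength resonates with only about $\sqrt N$ of them.

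Fix $\rho_0\in(1/c_M,1/c_m)$ and a nonzero $\varphi\ge0$ in $C_c^\infty(0,1/2)$, and put $\chi=\varphi'$. Let $l_j=H/(20j^2)$, $a_1=0$ and $a_{j+1}=a_j+5l_j$, so that $a_j<H/2$. Choose numbers $0<\gamma_j\le1$ and integers $N_j$ such that $h_j=l_j/N_j$ satisfies $h_{j+1}\le h_j/2$. Define
\[
y_{j,m}=a_j+l_j\Big(1+\frac{2m}{N_j}+\gamma_j\frac{m^2}{N_j^2}\Big),\qquad0\le m\le N_j,
\]
\begin{equation}\label{chirp}
\rho(y)=\rho_0+\alpha\sum_{j\ge1}\sqrt{\frac{\gamma_j}{N_j}}\ \sum_{m=0}^{N_j-1}\chi\Big(\frac{y-y_{j,m}}{h_j}\Big).
\end{equation}
The bumps have disjoint supports. For small $\alpha>0$, the function $c=1/\rho$ is continuous and belongs to $\mathscr K$.

\begin{prop}\label{propchirp}
Let $\alpha$ be small enough, $\lambda>0$ and $\lambda\ge c_M\mu^2$. For every real solution $u\ne0$ of \eqref{ode}, the values of $u^2+(u')^2/\lambda$ at any two points are comparable, uniformly in $u,\lambda,\mu$. In particular, $c$ satisfies the minimal amplitude hypothesis.
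\end{prop}
\begin{proof}
Let $\kappa^2=\lambda\rho_0-\mu^2\asymp\lambda$ and $w=u'/\kappa+iu$. Between the bumps, $w'=i\kappa w$. Fix a group, drop the index $j$, and put
\[
\xi=\kappa h,\qquad\nu=\min(\xi,1/\xi)^{1/2},\qquad\mathfrak e=\alpha\sqrt{\gamma/N}\,\lambda/\kappa^2,\qquad w_m=w(y_m).
\]

\textbf{Step 1: one bump.} In the variable $s=(y-y_m)/h$ we have $u_{ss}+\xi^2(1+\mathfrak e\chi)u=0$, that is,
\begin{equation}\label{bump}
w_s=i\xi w-\xi\mathfrak e\chi u .
\end{equation}
So $\log|w|$ varies by at most $C\mathfrak e\xi$ over the bump. The energy \eqref{energy}, with $K=\xi$ and $b=(1+\mathfrak e\chi)^{-1/4}$, equals $|w|^2$ on both sides of the bump. It is comparable to $|w|^2$ inside if $\xi\ge1$. By \eqref{energy2}, its logarithm varies by at most $C\mathfrak e/\xi$.

Thus $|w|$ changes by a bounded factor inside a bump, and $\log|w|$ changes by at most $C\mathfrak e\nu^2$ across it. The map $M_m:w_m\mapsto w_{m+1}$ is real-linear with determinant one, and the bumps are identical. Therefore
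\[
M_mw=\frac{e^{i\theta_m}(w+\tau\bar w)}{\sqrt{1-|\tau|^2}},\qquad|\tau|\le C\mathfrak e\nu^2,\qquad\theta_{m+1}-\theta_m=\delta:=\frac{2\gamma\xi}N,
\]
with $\tau$ independent of $m$.

\textbf{Step 2: one group.} We claim that
\begin{equation}\label{group}
\big|\log|w_m/w_0|\big|\le C\nu,\qquad0\le m\le N.
\end{equation}
If $\delta\ge1$, then $N\le2\xi$, so $N|\tau|\le C\nu$ and \eqref{group} follows. Assume $\delta<1$ and put $R=\delta^{-1/2}$. Then
\begin{equation}\label{small}
(1+\xi)|\tau|R\le C\alpha(1+\xi)\nu^2\xi^{-1/2}\le C\alpha\nu .
\end{equation}
Call $m$ \textit{resonant} if $|\tan\theta_m|<1/R$. Put $t_m=0$ for resonant $m$, and $t_m=\cot\theta_m$ otherwise. Consider the quadratic forms
\[
Q_m(w)=|w|^2+\re(\tau\bar w^2)+t_m\im(\tau\bar w^2).
\]
For small $\alpha$, \eqref{small} gives $|\log(Q_m(w)/|w|^2)|\le C|\tau|R$.

If $m$ is not resonant, $Q_m(w)$ is a constant multiple of $\im(\bar wM_mw)$. This form is invariant under $M_m$, so $Q_m(w_{m+1})=Q_m(w_m)$. A resonant step changes $\log Q_m$ by at most $C|\tau|$. Replacing $Q_m$ by $Q_{m+1}$ changes the logarithm by at most $C|\tau||t_{m+1}-t_m|$.

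The angles $\theta_m$ meet at most $C(1+\xi)$ periods of the cotangent. In each period the variation of $t_m$ is at most $4R$, and there are at most $2+2/(R\delta)\le4R$ resonant indices. The total change is at most $C(1+\xi)|\tau|R$, and \eqref{small} gives \eqref{group}.

\textbf{Step 3: all groups.} Since $h_{j+1}\le h_j/2$, the sum $\sum_j\min(\kappa h_j,1/(\kappa h_j))^{1/2}$ is bounded uniformly in $\kappa$. It remains to add the estimates \eqref{group}.
\end{proof}

\begin{rem}
In \cite{BBD}, $c_m$ and $c_M$ are the essential extrema of $c$. This can be arranged by a smooth modification of $c$ supported in $(H/2,H)$. By \eqref{energy2}, it changes the amplitudes on $\Ac$ by bounded factors only, and it does not affect the proofs below.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{thmex}(a)}]
Take $\gamma_j=1$. A translation by $h\in[h_j/2,h_j]$ moves every bump of the $j$-th group to a place where $\rho=\rho_0$. For such $h$,
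\[
\|c(\cdot+h)-c\|_{L^1}\ge C^{-1}\sqrt{N_j}\,h_j\ge\frac{\sqrt h}{Cj}.
\]
Since $\sum1/j$ diverges, $\int_0^1h^{-3/2}\|c(\cdot+h)-c\|_{L^1}\,dh=\infty$. That is, $c\notin W^{1/2,1}$. Finally, choose the $N_j$ inductively so that $[h_j/2,h_j]$ contains a point $h$ with $\sigma(h)\le\sqrt h/j^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmex}(b)}]
Take $\gamma_j=\gamma_02^{-j}$ and $N_j=4^j$. Choose $\Theta\in C_c^\infty(0,5)$ with $\Theta(1+2t)=t^2$ for $0\le t\le1$, and set
\[
\Psi(y)=y+\sum_j\gamma_jl_j\,\Theta\big((y-a_j)/l_j\big).
\]
The series converges in $C^\infty$, and $\Psi\in\mathscr D$ if $\gamma_0$ is small. It maps the equally spaced points $x_{j,m}=a_j+l_j+2mh_j$ to $y_{j,m}$. Let $\psi=\Psi^{-1}$, and suppose that $c_\psi=c\circ\Psi$ satisfies the minimal amplitude hypothesis.

By Proposition \ref{propgap}, for each large $j$ there is an eigenvalue $\beta_{1,\ell}$ for which $\xi=\kappa h_j=\pi/2+O(h_j)$. Let $w$ correspond to its normalized eigenfunction, and now let $w_m=w(x_{j,m})$. Between $x_{j,m}$ and $x_{j,m+1}$, equation \eqref{bump} holds for $0\le s\le2$, with $\chi$ replaced by $\chi+O(\gamma_j)$. Since $\int\chi=0$ and $h_j=o(\mathfrak e)$, Duhamel's formula gives
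\[
w_{m+1}=-(w_m+\mathfrak e\mathfrak b\bar w_m)+o(\mathfrak e)|w_m|,\qquad\mathfrak b=\frac{\pi^2}4\int\varphi(s)e^{-i\pi s}ds\ne0,
\]
as $j\to\infty$, uniformly in $m$. Squaring,
\[
w_{m+1}^2-w_m^2=(2\mathfrak b+o(1))\,\mathfrak e|w_m|^2 .
\]
By Claim \ref{claimbasic}, $h_j\sum_m|w_m|^2\le C$. So there are $m_0\le N_j/3$ and $m_1\ge2N_j/3$ at which $|w_m|^2\le C/l_j$. Sum the last identity from $m_0$ to $m_1-1$, and use $|w_m|\ge1/C$. We get $\mathfrak eN_j\le C/l_j$, that is, $2^{j/2}\le Cj^2$. This is false for large $j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} G. A. Aigunov, \textit{On the boundedness of orthonormal eigenfunctions of a class of Sturm--Liouville operators with a weight function of unbounded variation on a finite interval}, Russian Math. Surveys \textbf{51} (1996), 317--318.
\bibitem{BBD} A. Benabdallah, M. Ben-Artzi and Y. Dermenjian, \textit{Concentration and non-concentration of eigenfunctions of second-order elliptic operators in layered media}, arXiv:2212.05872.
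\bibitem{BD} M. Ben-Artzi and Y. Dermenjian, \textit{Concentration and non-concentration of eigenfunctions of second-order elliptic operators with a divergence form in layered media}, arXiv:2509.06352.
\bibitem{BeD1} R. Bessonov and S. Denisov, \textit{A spectral Szeg\H o theorem on the real line}, Adv. Math. \textbf{359} (2020), 106851.
\bibitem{BeD2} R. Bessonov and S. Denisov, \textit{Szeg\H o condition, scattering, and vibration of Krein strings}, arXiv:2203.07132.
\bibitem{CZ} C. Castro and E. Zuazua, \textit{Concentration and lack of observability of waves in highly heterogeneous media}, Arch. Ration. Mech. Anal. \textbf{164} (2002), 39--72.
\bibitem{CDS} F. Colombini, E. De Giorgi and S. Spagnolo, \textit{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{6} (1979), 511--559.
\bibitem{DK} P. Deift and R. Killip, \textit{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.
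\bibitem{FZ} F. Fanelli and E. Zuazua, \textit{Weak observability estimates for 1-D wave equations with rough coefficients}, arXiv:1305.0530.
\bibitem{Ge} M. M. Gekhtman, \textit{On the asymptotic behavior of the normalized eigenfunctions of the Sturm--Liouville problem on a finite interval}, Math. USSR-Sb. \textbf{61} (1988), 185--199.
\bibitem{GG1} M. Ghisi and M. Gobbino, \textit{Critical counterexamples for linear wave equations with time-dependent propagation speed}, arXiv:1909.10020.
\bibitem{GG2} M. Ghisi and M. Gobbino, \textit{Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers}, arXiv:2608.24286.
\bibitem{Ko} P. Koosis, \textit{The Logarithmic Integral I}, Cambridge University Press, 1988.
\bibitem{LLN} S. Lalley, G. Lawler and H. Narayanan, \textit{Geometric interpretation of half-plane capacity}, Electron. Commun. Probab. \textbf{14} (2009), 566--571.
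\bibitem{Ta} S. Tarama, \textit{Energy estimate for wave equations with coefficients in some Besov type class}, Electron. J. Differential Equations (2007), No.~85.
\end{thebibliography}
\end{document}
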